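# Exact Worst-Case H₂ Analysis under Causal Time-Invariant Uncertainty

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the robust $H_2$ analysis problem: find the largest $H_2$ norm of a linear system in feedback with an unknown causal, linear time-invariant contraction. The convex conditions developed for this problem since the 1990s are upper bounds, and they can exceed the true value by any factor. We solve the problem exactly when the uncertainty has one row or one column, and prove that it is NP-hard for every other block size. The solution is a saddle point between the perturbation and a scalar spectral weight. The optimal weight is piecewise algebraic and is determined by finitely many numbers. For a scalar uncertainty and a plant of order $n$, the problem reduces to one linear matrix inequality of size $4n+2$, and some worst-case perturbation is all-pass of order at most $2n$. We also obtain an exact convex formulation of minimax $H_2$ filtering.

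## 1. Introduction

A controller must reject noise on a plant that is known only approximately. The $H_2$ norm measures noise rejection, but a small nominal $H_2$ cost guarantees no tolerance to model error (Doyle, 1978). Unmodeled dynamics are usually described by a causal, linear time-invariant (LTI) block $\Delta$ of gain at most one. For a single unstructured block, the small-gain theorem decides robust stability exactly. The corresponding question for $H_2$ performance is the *robust $H_2$ problem*, surveyed by Paganini & Feron (2000). To our knowledge, it has had no exact solution for causal LTI blocks, even scalar ones. Two families of bounds are used instead.

**Impulse-Response Bounds.** Stoorvogel (1993) bounds the worst-case impulse response with constant multipliers, and Feron (1997) with dynamic ones. These bounds forbid the perturbation from acting before the disturbance arrives. They do not force it to depend causally on its own input.

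**Frequency-Wise Bounds.** Paganini (1999) bounds the cost separately at each frequency. Sznaier et al. (2002) give conditions that are exact for certain single-input or single-output problems when $\Delta$ may be *non-causal*. Theirs is the closest exactness result that we know. Recent work treats time-varying uncertainty (Wu, 2026) and static blocks arising from distributional ambiguity (Gramlich et al., 2025).

**Non-Rational Saddle Points.** Our method comes from Kargin et al. (2024), who study a known plant driven by noise of uncertain distribution. They pass to a saddle-point problem over a spectral weight and handle causality by the Wiener–Hopf technique. They then use the rationality of the plant to describe the optimal weight by a finite parameter, and seek a rational approximation only at the end. Malik et al. (2024) apply this approach to mixed $H_2/H_\infty$ control.

Two obstacles arise when the plant itself is uncertain. First, the adversary maximizes a *convex* function, so no minimax theorem applies. Second, the Wiener–Hopf weight is a matrix pencil in the multiplier, and its spectral factor does not split into a plant part and a multiplier part.

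### 1.1. Contributions

Let $\Delta$ have size $m\times r$. We call it a *vector block* if $\min(m,r)=1$. This covers additive, multiplicative and coprime-factor uncertainty in a single-input single-output plant. The numbers of disturbances and performance outputs are arbitrary.

**1. An exact saddle point.** For vector blocks, the worst-case cost is the value of a concave–convex problem (Theorems 3.1 and 3.2). The earlier bounds can be arbitrarily loose already for first-order plants (Section 7).

**2. A finite-dimensional parametrization.** The optimal weight is given by an algebraic formula with $O(nm^2)$ parameters (Theorem 4.1).

**3. Computation.** A scalar block requires one linear matrix inequality (LMI) (Theorem 4.3). For $2\times1$ blocks, no finite semidefinite program (SDP) with algebraic data can be exact (Corollary 4.2). For all vector blocks we give SDPs with error $O(1/N)$ (Theorem 4.4).

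**4. Rational weights and robust filters.** Rational weights approach the exact value, and minimax filtering is jointly convex in the filter and the weight (Section 5).

**5. Hardness of all other blocks.** The problem is NP-hard for each fixed $m,r\ge2$ (Theorem 6.1).

We use several classical ideas. The rationality argument follows the dual extremal problems of Macintyre & Rogosinski (1950). The problem at a single frequency is a trust-region problem (Moré & Sorensen, 1983). Our use of long delays to obtain convexity is related to that of Megretski & Treil (1993). The function $\Phi$ in Appendix C.1 is modeled on the integrals of the Neumann system (Moser, 1980).

***Notations:*** The variable $z$ is the unit delay, so causal stable systems are analytic in the unit disc. The unit circle is $\mathbb T$, and $\int$ is the normalized integral over it. The Hardy spaces are $H^p$, and $\{\cdot\}_+$ is the causal part. We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|F\|_2^2=\int|F|^2$, and $\|F\|_\infty$ for the largest operator norm on $\mathbb T$. For Hardy space facts we refer to Garnett (1981).

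## 2. Preliminaries

### 2.1. The Robust H₂ Problem

Consider the interconnection
$$
q=M_{11}p+M_{12}w,\qquad e=M_{21}p+M_{22}w,\qquad p=\Delta q .
$$
Here $w$ is white noise and $e$ is the performance output. The system $M$ has a real realization with a stable $n\times n$ state matrix $A$. We assume the robust stability condition $\kappa:=\|M_{11}\|_\infty<1$.

**Problem 2.1 (Robust $H_2$ analysis).** Compute
$$
J:=\sup_\Delta\ \big\|M_{22}+M_{21}\Delta(I-M_{11}\Delta)^{-1}M_{12}\big\|_2^2 ,
$$
where $\Delta$ ranges over the $m\times r$ functions in $H^\infty$ with real coefficients and $\|\Delta\|_\infty\le1$.

Transposition exchanges $m$ and $r$ and preserves $J$. We therefore take $r=1$ until Section 6.

### 2.2. A Convex Description of the Uncertainty

For $z\in\mathbb T$ and $x\in\mathbb C^m$, define the cost and the slack
$$
\begin{aligned}
f(z,x)&:=|M_{22}+M_{21}xM_{12}|^2=|M_{22}|^2+2\operatorname{Re}(gx)+x^*Gx,\\
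\sigma(z,x)&:=|1+M_{11}x|^2-|x|^2=1+2\operatorname{Re}(M_{11}x)-x^*Dx,
\end{aligned}
$$
where
$$
g:=M_{12}M_{22}^*M_{21},\qquad G:=|M_{12}|^2M_{21}^*M_{21},\qquad D:=I-M_{11}^*M_{11}\succ0 .
$$
We also put $d:=1-|M_{11}|^2$ and $a(z):=\det(I-zA)$. The set $\{x:\sigma(z,x)\ge0\}$ is an ellipsoid. It has $0$ in its interior and lies in the ball of radius $\beta:=1/(1-\kappa)$.

**Lemma 2.2.** The map $\Delta\mapsto X=\Delta/(1-M_{11}\Delta)$ is a bijection from the closed unit ball of $H^\infty$ onto the convex set
$$
\mathcal X:=\{X\in H^\infty:\ \sigma(z,X(z))\ge0\ \text{a.e.}\}.
$$
The map and its inverse preserve real coefficients.

Problem 2.1 thus asks for the supremum of the convex functional $\int f(z,X)$ over a convex set.

## 3. A Saddle-Point Problem

This section replaces that functional by a concave one with the same supremum. All proofs are given in the Appendix. For a scalar weight $\lambda$ on $\mathbb T$, let
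$$
\mathcal L(X,\lambda):=\int f(z,X)+\lambda\,\sigma(z,X),\qquad
\Psi(\lambda):=\sup_{X\in H^\infty}\mathcal L(X,\lambda).
$$
The smallest weight that makes the integrand concave is
$$
\lambda_\circ(z):=\lambda_{\max}\big(D(z)^{-1}G(z)\big)\ge0 .
$$

**Theorem 3.1 (A variational formula for $J$).** For a vector block,
$$
J=\max_{X\in\mathcal X}\ \mathcal L(X,\lambda_\circ).
$$
The maximum is attained at some $X_\star$ with real coefficients.

The term $\lambda_\circ\sigma$ credits the adversary for gain that it has not used. The proof shows that a causal perturbation can collect this credit, by spending the unused gain on long-delayed echoes.

**Theorem 3.2 (A saddle point for robust $H_2$ analysis).** For a vector block,
$$
J=\min\{\Psi(\lambda):\ \lambda\in L^1,\ \lambda\ge\lambda_\circ\}.
$$
There are a minimizer $\lambda_\star$ and a row function $Y_\star\in zH^1$ such that, almost everywhere,
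$$
g+Y_\star+X_\star^*G+\lambda_\star(M_{11}-X_\star^*D)=0,\qquad
(\lambda_\star-\lambda_\circ)\,\sigma(z,X_\star)=0. \tag{1}
$$

**Remark 3.3.** The inner problem is a Wiener–Hopf problem. Suppose that $\lambda$ is bounded and $\lambda-\lambda_\circ$ is bounded below by a positive constant. Factor $\lambda D-G=L^*L$ with $L^{\pm1}\in H^\infty$. Completing the square in $LX$ gives
$$
\Psi(\lambda)=\|M_{22}\|_2^2+\int\lambda+\big\|\{L^{-*}(g+\lambda M_{11})^*\}_+\big\|_2^2 .
$$

## 4. Efficient Algorithms

We first show that $\lambda_\star$ depends on finitely many numbers. We then give an exact program for scalar blocks and a convergent sequence of programs for vector blocks.

### 4.1. Finite-Dimensional Parametrization of $\lambda_\star$

Let $\omega:=|a|^6d$. This is a positive trigonometric polynomial of degree at most $3n$.

**Theorem 4.1.** There are real-valued trigonometric polynomials $P_0,\dots,P_{m-1}$ of degree at most $3n(m+1)$ such that, almost everywhere,
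$$
\lambda_\star=\inf\Big\{s>\lambda_\circ:\ d\sum_{j=0}^{m-1}P_j\,s^j\le\omega^{m+1}\det(sI-D^{-1}G)\Big\}.
$$

For $m=1$ this gives the rational weight $\lambda_\star=G/d+dP_0/\omega^2$. For $m=2$ the formula involves square roots, and the value $J$ can be transcendental.

**Corollary 4.2.** There is a plant with integer data and a $2\times1$ block for which $J=2+4/\pi$. Hence $J$ is not, in general, the value of a finite SDP whose data are algebraic in the plant data.

### 4.2. An Exact LMI for Scalar Blocks

Let $m=r=1$. Factor $|a|^2d=|o|^2$, where $o$ is a real polynomial of degree at most $n$ with no zero in the closed disc. Set
$$
a^\#(z):=z^na(1/z),\qquad o^\#(z):=z^no(1/z),\qquad \chi:=z\,a^\#o^\# .
$$
The polynomial $\chi$ has degree $2n+1$, and its zeros lie in the open disc.

Let $S$ be the matrix of multiplication by $z$ on $\mathbb R[z]/(\chi)$, and let $b$ represent the constant $1$. Define
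$$
W=SWS^\top+bb^\top,\qquad N_S:=M_{11}(S),\qquad U:=W-N_SWN_S^\top .
$$
Finally, let $h:=g+GM_{11}/d$ and $h_k:=\int z^kh$.

**Theorem 4.3 (Exact LMI).** For a scalar block,
$$
J=\|M_{22}\|_2^2+\int\frac Gd+2\max_{x\in\mathbb R^{2n+1}}\ \sum_{k=0}^{2n}h_kx_k ,
$$
where $\mathbf X:=\sum_kx_kS^k$ is subject to
$$
\begin{bmatrix}W+\mathbf XN_SW+WN_S^\top\mathbf X^\top&\mathbf XU\\ U\mathbf X^\top&U\end{bmatrix}\succeq0. \tag{2}
$$
Moreover, $J$ is attained by a real all-pass $\Delta$ of order at most $2n$.

### 4.3. A Convergent Program for Vector Blocks

Let $J_N$ be the maximum of $\mathcal L(X,\lambda_\circ)$ over real polynomials $X\in\mathcal X$ of degree at most $N$. The objective is a concave quadratic whose coefficients are one-dimensional integrals. The constraint reads
$$
|a|^2\begin{bmatrix}1+2\operatorname{Re}(M_{11}X)&X^*D\\ DX&D\end{bmatrix}\succeq0\quad\text{on }\mathbb T .
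$$
The left side is a matrix trigonometric polynomial that is affine in $X$. By the Gram parametrization of such polynomials (Dumitrescu, 2017), $J_N$ is the value of an SDP of size polynomial in $N$, $n$ and $m$.

**Theorem 4.4 (Convergence of $J_N$).** Let $c_f$ and $c_\sigma$ be Lipschitz constants in frequency of $f+\lambda_\circ\sigma$ and $\sigma$, uniformly over $|x|\le\beta$. Then
$$
0\le J-J_N\le\frac{5(c_f+Jc_\sigma)}{N}.
$$
The numerator is bounded by a polynomial in $\beta$, $\max_{\mathbb T}|M|$ and $\max_{\mathbb T}|M'|$.

## 5. Rational Approximation

The numbers $J_N$ are lower bounds. A performance guarantee needs an upper bound, which Remark 3.3 supplies by a state-space calculation whenever the weight is rational.

**Theorem 5.1.** For a vector block, $J$ is the infimum of $\Psi(\lambda)$ over cosine polynomials $\lambda>\lambda_\circ$.

Now add a measurement $y=M_{31}p+M_{32}w$, and estimate $e$ by $Fy$ with a real causal filter $F\in H^2$. Let $J(F)$ and $\Psi_F$ be the quantities above for the error $e-Fy$.

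**Corollary 5.2 (Minimax filtering).** For a vector block, $\Psi_F(\lambda)$ is jointly convex in $(F,\lambda)$, and
$$
\inf_{F\in H^2}J(F)=\inf\{\Psi_F(\lambda):\ F\text{ a polynomial},\ \lambda\ge0\text{ a cosine polynomial}\}.
$$

Convex designs based on multipliers are known (Sun & Packard, 2005; Scherer & Köse, 2008). They minimize upper bounds, whereas Corollary 5.2 gives the true minimax error.

## 6. Hardness of Matrix Blocks

Robustness analysis is known to be hard when the number of blocks grows (Toker & Özbay, 1998). For the $H_2$ cost, a single unstructured block suffices.

**Theorem 6.1.** Let $M$ be given by rational state-space matrices, with $M_{11}=0$.

- **(a)** For each fixed $m,r\ge2$, it is NP-hard to approximate $J$ within an error given in binary.
- **(b)** If $m=r$ is part of the input, it is NP-hard to approximate $J$ within an error inverse polynomial in $m$. This holds even for constant $M$ with polynomially bounded entries.

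Part (a) contrasts with Theorem 4.3, and part (b) with Theorem 4.4. Both reductions use the trace function of Brockett (1991). In (a), the adversary is forced to split a given all-pass function into two factors. Part (b) is related to the hardness of quadratic programs on Stiefel manifolds (Lai et al., 2025), but here the quadratic form is a single Kronecker product and $\Delta$ is dynamic.

## 7. Worked Examples

The table compares $J$ with the worst case over constant $\Delta$ and over non-causal $\Delta$. All entries are exact, and $0<\rho<1$.

| $(M_{11},M_{12},M_{21},M_{22})$ | Constant $\Delta$ | $J$ | Non-causal $\Delta$ |
|---|---|---|---|
| $(\rho z,\ z,\ 1,\ 0)$ | $1/(1-\rho^2)$ | $1/(1-\rho^2)$ | $1/(1-\rho)^2$ |
| $(0,\ 1,\ 1,\ 1+z)$ | $5$ | $11/2$ | $3+8/\pi$ |
| $(0,\ 1,\ \operatorname{diag}(1+z,1-z),\ 0)$ | $2$ | $2+4/\pi$ | $2+4/\pi$ |

In the first row, $h=\rho z/(1-\rho^2)$, so every $h_k$ vanishes and Theorem 4.3 gives $J$. For the impulse $w=1$, the signal $p=1/(1-\rho)$ is causal and satisfies $|p|=|q|$ at every frequency. Both families of bounds in Section 1 admit this signal. They therefore exceed $J$ by a factor of at least $(1+\rho)/(1-\rho)$, which is unbounded.

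In the second row, $J=3+2\max(\Delta(0)+\Delta'(0))$. By the Schwarz–Pick inequality, the maximum is $5/4$, attained at $\Delta=(1+2z)/(2+z)$. The third row is the plant of Corollary 4.2.

## 8. Future Work

Three questions remain open. For vector blocks with $m\ge2$, our programs have size polynomial in $1/\varepsilon$ for error $\varepsilon$, and we do not know whether $\log(1/\varepsilon)$ is possible. For fixed $m,r\ge2$, our hardness proof needs exponentially small errors, so coarser approximation may be tractable. Finally, we do not solve robust *feedback* synthesis, in which $M_{11}$ depends on the controller.

# Appendix

## A. Organization of the Appendix

Appendix B proves Lemma 2.2 and the saddle-point theorems. Appendices C, D and E prove the results of Sections 4, 5 and 6, respectively.

Throughout, $\hat f:=f+\lambda_\circ\sigma$. Both $\hat f$ and $\sigma$ are concave in $x$. Since $\sigma(z,0)=1$, concavity gives, for $\eta\ge0$,
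$$
\sigma(z,x)\ge-\eta\quad\Longrightarrow\quad\sigma\big(z,x/(1+\eta)\big)\ge0. \tag{3}
$$

## B. Proofs of the Optimality Theorems

### B.1. Proof of Lemma 2.2

If $\|\Delta\|_\infty\le1$, then $X\in H^\infty$ and
$$
\sigma(z,X)=\frac{1-|\Delta|^2}{|1-M_{11}\Delta|^2}\ge0. \tag{4}
$$

Conversely, let $X\in\mathcal X$ and $\varphi:=M_{11}X$. On $\mathbb T$ we have $|\varphi|\le\kappa|X|\le\kappa|1+\varphi|$. The set $\{v\in\mathbb C:|v|\le\kappa|1+v|\}$ is a closed disc, or a point, that does not contain $-1$. By the Poisson formula, $\varphi$ maps the unit disc into this set. Hence $1/(1+\varphi)\in H^\infty$. The function $\Delta:=X/(1+\varphi)$ is then a contraction in $H^\infty$, and it is the unique preimage of $X$. ∎

### B.2. Proof of Theorem 3.1

**Step 1: the upper bound.** The set $\mathcal X$ is closed, bounded and convex in $H^2$. The continuous concave functional $\int\hat f(z,X)$ therefore attains its maximum $\hat J$ on $\mathcal X$. Averaging a maximizer $X(z)$ with $\overline{X(\bar z)}$ gives a maximizer $X_\star$ with real coefficients. Since $\lambda_\circ\sigma\ge0$ on $\mathcal X$, Lemma 2.2 gives $J\le\hat J$.

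**Step 2: a second frequency variable.** For $z$ in the upper half of $\mathbb T$, choose measurably a unit vector $u(z)$ with $(\lambda_\circ D-G)u=0$. The map $s\mapsto\hat f(z,X_\star+su)$ is then real-affine on $\mathbb C$.

If $\sigma(z,X_\star)>0$, the set $\{s:\sigma(z,X_\star+su)\ge0\}$ is a closed disc with $0$ in its interior. Let $\zeta\mapsto s(z,\zeta)$ be the Möbius map of the closed unit disc onto it that fixes $0$ and has positive derivative there. If $\sigma(z,X_\star)=0$, let $s(z,\zeta)=0$. Define
$$
\Xi(z,\zeta):=X_\star(z)+s(z,\zeta)u(z),
$$
and extend it to the lower half circle by $\Xi(\bar z,\bar\zeta)=\overline{\Xi(z,\zeta)}$.

Almost everywhere on $\mathbb T^2$ we have $\sigma(z,\Xi)=0$, and so $|\Xi|\le\beta$. The mean of $s$ over $\zeta$ is zero. Consequently
$$
\iint f(z,\Xi)=\iint\hat f(z,\Xi)=\int\hat f(z,X_\star)=\hat J .
$$
The coefficient of $z^j\zeta^k$ in $\Xi$ is real. It vanishes if $k<0$, and also if $k=0$ and $j<0$.

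**Step 3: returning to one variable.** Let $\Xi_\nu$ be the product Fejér mean of $\Xi$, of degree $\nu$ in each variable. Then $\Xi_\nu\to\Xi$ in $L^2$. The function $\sigma$ is concave in $x$, and it is uniformly continuous in $z$ for $|x|\le\beta$. Jensen's inequality thus gives $\sigma(z,\Xi_\nu)\ge-\eta_\nu$ on $\mathbb T^2$, with $0\le\eta_\nu\to0$. By (3), $\Theta_\nu:=\Xi_\nu/(1+\eta_\nu)$ satisfies $\sigma(z,\Theta_\nu)\ge0$.

For $N>\nu$, the function $\Theta_\nu(z,z^N)$ contains no negative power of $z$. It is therefore a real polynomial in $\mathcal X$. Now $f(z,\Theta_\nu(z,\zeta))$ is a trigonometric polynomial in $\zeta$ whose coefficients are continuous in $z$. By the Riemann–Lebesgue lemma,
$$
J\ \ge\ \lim_{N\to\infty}\int f\big(z,\Theta_\nu(z,z^N)\big)=\iint f(z,\Theta_\nu).
$$
Letting $\nu\to\infty$ gives $J\ge\hat J$. ∎

### B.3. Proof of Theorem 3.2

**Step 1: a multiplier for causality.** Let $\mathcal C:=C(\mathbb T;\mathbb C^m)$ and $\mathcal A:=\mathcal C\cap H^\infty$. The set
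$$
\Big\{(X,t)\in\mathcal C\times\mathbb R:\ \min_z\sigma(z,X)>0,\ \ t<\int\hat f(z,X)\Big\}
$$
is open and convex. By Theorem 3.1, it misses the affine space $\mathcal A\times\{J\}$. The Hahn–Banach theorem gives a closed hyperplane that contains the affine space and misses the open set.

The equation of this hyperplane must involve $t$, because the open set contains $(0,t)$ for all $t<0$. Hence there is a continuous real-linear functional $\ell$ that vanishes on $\mathcal A$ and satisfies
$$
\int\hat f(z,X)+\ell(X)\le J\quad\text{whenever }X\in\mathcal C\text{ and }\sigma(z,X)\ge0. \tag{5}
$$
By the Riesz representation theorem and the theorem of F. and M. Riesz, $\ell(X)=2\operatorname{Re}\int Y_\star X$ for some $Y_\star\in zH^1$.

**Step 2: localization.** Inequality (5) extends to all measurable $X$ with $\sigma(z,X)\ge0$. To see this, take Fejér means, rescale them by (3), and use dominated convergence.

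Equality holds at $X_\star$, since $\int Y_\star X_\star=0$. For almost every $z$, therefore, $X_\star(z)$ maximizes $\hat f(z,x)+2\operatorname{Re}(Y_\star x)$ subject to $\sigma(z,x)\ge0$. Otherwise, some fixed $x$ with rational coordinates would be feasible and better on a set of positive measure.

**Step 3: the weight.** Each of these finite-dimensional problems is concave and strictly feasible. Its KKT conditions give a multiplier $\mu(z)\ge0$, and (1) holds with $\lambda_\star:=\lambda_\circ+\mu$.

Where $\sigma(z,x)=0$, we have
$$
\operatorname{Re}\big((M_{11}-x^*D)x\big)=-\tfrac12(1+x^*Dx)\le-\tfrac12 .
$$
Multiply the first equation of (1) by $X_\star$ and take real parts. This shows that $\mu$ is measurable and is $O(1+|Y_\star|)$. Thus $\lambda_\star\in L^1$.

By (1), $X_\star(z)$ maximizes the concave function $f+\lambda_\star\sigma+2\operatorname{Re}(Y_\star x)$ over all $x$. Integrating gives, for each $X\in H^\infty$,
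$$
\mathcal L(X,\lambda_\star)\le\mathcal L(X_\star,\lambda_\star)=\mathcal L(X_\star,\lambda_\circ)=J .
$$
Finally, every $\lambda\ge\lambda_\circ$ satisfies $\Psi(\lambda)\ge\mathcal L(X_\star,\lambda)\ge J$. ∎

## C. Proofs Related to the Algorithms in Section 4

### C.1. Proof of Theorem 4.1

The ellipsoid $\{\sigma\ge0\}$ has center $x_c:=D^{-1}M_{11}^*=M_{11}^*/d$. Put
$$
E:=X_\star-x_c,\qquad V:=g+Y_\star+x_c^*G .
$$
Then $\sigma(z,X_\star)=1/d-E^*DE$, and the first equation of (1) becomes $V=E^*(\lambda_\star D-G)$.

For real $s>\lambda_\circ$, define
$$
\Phi(s):=V(sI-D^{-1}G)^{-1}E .
$$
At a fixed frequency, choose coordinates in which the forms $D$ and $G$ are $I$ and $\operatorname{diag}(\gamma_i)$. Then
$$
\Phi(s)=\sum_i\frac{(\lambda_\star-\gamma_i)|E_i|^2}{s-\gamma_i},\qquad \sum_i|E_i|^2\le\frac1d. \tag{6}
$$

**The function $\Phi$ determines $\lambda_\star$.** If $\lambda_\star>\lambda_\circ$, then (1) gives $\sum_i|E_i|^2=1/d$. In this case $\Phi$ is strictly decreasing and $\Phi(\lambda_\star)=1/d$. If $\lambda_\star=\lambda_\circ$, then $\Phi(s)\le1/d$ for all $s>\lambda_\circ$. In both cases,
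$$
\lambda_\star=\inf\{s>\lambda_\circ:\ d\,\Phi(s)\le1\}. \tag{7}
$$

**The function $\Phi$ is rational in $z$.** The matrix $aM$ is a polynomial of degree at most $n$, and $D^{-1}=I+M_{11}^*M_{11}/d$. Hence the following are trigonometric polynomials:

- $|a|^2d$, $\ |a|^2d\,D^{-1}$ and $|a|^2d\,x_c$, of degree at most $n$;
- $|a|^4G$ and $|a|^4g$, of degree at most $2n$.

It follows that $\omega D^{-1}G$ has degree at most $3n$, that $\omega E\in z^{-3n}H^\infty$, and that $\omega V\in z^{-3n}H^1$. Define $P_j$ by
$$
\sum_{j=0}^{m-1}P_js^j:=\omega^{m+1}\,V\operatorname{adj}(sI-D^{-1}G)\,E
=\omega^{m+1}\det(sI-D^{-1}G)\,\Phi(s).
$$
The middle expression shows that $P_j\in z^{-3n(m+1)}H^1$. The last expression and (6) show that $P_j$ is real-valued on $\mathbb T$. Its Fourier coefficients thus vanish below $-3n(m+1)$ and, by conjugate symmetry, above $3n(m+1)$. Substituting in (7) proves the theorem. ∎

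### C.2. Proof of Corollary 4.2

Take $M_{11}=0$, $M_{12}=1$, $M_{22}=0$ and $M_{21}=\operatorname{diag}(1+z,1-z)$. Then $\lambda_\circ(e^{i\theta})=2+2|\cos\theta|$ and $\hat f=\lambda_\circ-x^*(\lambda_\circ I-G)x$. Hence $X_\star=0$ is optimal, and $J=\int\lambda_\circ=2+4/\pi$.

This number is transcendental. By the Tarski–Seidenberg theorem, a finite optimal value of an SDP with algebraic data is algebraic. ∎

### C.3. Proof of Theorem 4.3

We use the following form of the Nevanlinna–Pick theorem.

**Lemma C.1 (Sarason, 1967).** Let $S$ be real and stable with cyclic vector $b$, and let $W=SWS^\top+bb^\top$. Let $Z$ be a real polynomial in $S$. Then $Z=\Delta(S)$ for a scalar contraction $\Delta\in H^\infty$ with real coefficients if and only if $ZWZ^\top\preceq W$. If $W-ZWZ^\top$ is also singular, then $\Delta$ is unique and is a Blaschke product of degree less than the size of $S$.

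**The objective.** For $m=1$ we have $\lambda_\circ=G/d$, so $\hat f=|M_{22}|^2+G/d+2\operatorname{Re}(hx)$.

On $\mathbb T$, the matrix $a^\#M^*$ agrees with a polynomial, and $1/d=aa^\#/(oo^\#)$. Hence $a^\#g$ and $a^\#o^\#G/d$ lie in $H^\infty$, which gives $\chi h\in zH^\infty$. Therefore $\int hX$ depends only on the remainder $\sum_{k\le2n}x_kz^k$ of $X$ modulo $\chi$. It equals $\sum_kh_kx_k$, and $X(S)=\mathbf X$.

**The constraint.** Since $\kappa<1$, Lemma C.1 gives $U\succ0$. The matrices $\mathbf X$ and $N_S$ commute. By a Schur complement, (2) is equivalent to
$$
\mathbf XW\mathbf X^\top\preceq(I+\mathbf XN_S)W(I+\mathbf XN_S)^\top. \tag{8}
$$

Suppose that $X\in\mathcal X$ has real coefficients and comes from $\Delta$. Then $\mathbf X=(I+\mathbf XN_S)\Delta(S)$, and (8) follows from Lemma C.1.

Conversely, assume (8). If $(I+\mathbf XN_S)^\top v=0$, then $\mathbf X^\top v=0$, and so $v=0$. Thus $Z:=(I+\mathbf XN_S)^{-1}\mathbf X$ is a well-defined polynomial in $S$, and $ZWZ^\top\preceq W$. Lemma C.1 provides a contraction $\Delta$ with $\Delta(S)=Z$. Its image $X\in\mathcal X$ satisfies $X(S)=\mathbf X$. Theorem 3.1 now gives the formula for $J$.

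**Attainment.** The feasible set of (2) is closed, and it is bounded because $\mathcal X$ is. The linear objective therefore has a maximizer on its boundary. At that point $W-ZWZ^\top$ is singular, so $\Delta$ is a Blaschke product of degree at most $2n$. By (4), $\sigma(z,X)=0$ on $\mathbb T$. Hence $f(z,X)=\hat f(z,X)$, and $\Delta$ attains $J$. ∎

### C.4. Proof of Theorem 4.4

Theorem 3.1 gives $J_N\le J$. Let $k$ be the Fejér–Korovkin kernel of degree $N$. It is even and nonnegative, has mean one, and satisfies $\int k(\theta)\cos\theta=\cos\frac{\pi}{N+2}$. Since $|\theta|\le\pi|\sin(\theta/2)|$ on $[-\pi,\pi]$, the Cauchy–Schwarz inequality gives
$$
\int k(\theta)|\theta|\le\pi\sin\frac{\pi}{2N+4}\le\frac5N .
$$

The convolution $X:=k*X_\star$ is a real polynomial of degree at most $N$. Jensen's inequality gives
$$
\sigma(z,X)\ge-\frac{5c_\sigma}N,\qquad \int\hat f(z,X)\ge J-\frac{5c_f}N .
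$$
Rescale $X$ by (3). Since $\hat f$ is concave and $\hat f(z,0)\ge0$,
$$
J_N\ge\frac{J-5c_f/N}{1+5c_\sigma/N}\ge J-\frac{5(c_f+Jc_\sigma)}N .
$$

For the last claim, note that $\lambda_\circ=\max_{|u|=1}u^*Gu/u^*Du$ and $D\succeq\beta^{-1}I$. Both $\lambda_\circ$ and its Lipschitz constant are therefore bounded by polynomials in the stated quantities. The same follows for $c_f$, $c_\sigma$ and $J$. ∎

## D. Proofs Related to Rational Approximation

### D.1. Proof of Theorem 5.1

For a row $Y\in zH^1$, let
$$
v_Y(z):=\max\{\hat f(z,x)+2\operatorname{Re}(Yx):\ \sigma(z,x)\ge0\}.
$$
Appendix B.3 gives $\int v_{Y_\star}=J$. Also $|v_Y-v_{Y_\star}|\le2\beta|Y-Y_\star|$. Given $\varepsilon>0$, we can thus choose a polynomial $Y$ with $Y(0)=0$ and $\int v_Y\le J+\varepsilon$. For this choice, $v_Y$ is continuous.

For $s>\lambda_\circ(z)$, define
$$
\psi(z,s):=\max_x\ \big[f(z,x)+s\,\sigma(z,x)+2\operatorname{Re}(Yx)\big].
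$$
This function is finite, jointly continuous and convex in $s$. By finite-dimensional Lagrange duality, its infimum over $s$ is $v_Y(z)$. Omitting the endpoint $s=\lambda_\circ$ does not change the infimum, by convexity.

Each point of $\mathbb T$ therefore has a neighborhood on which one constant $s$ satisfies $s>\lambda_\circ$ and $\psi(\cdot,s)<v_Y+\varepsilon$. A partition of unity gives a continuous $\lambda$ that satisfies both inequalities everywhere. They persist when $\lambda$ is replaced by a sufficiently close trigonometric polynomial. Since $\int YX=0$ for $X\in H^\infty$,
$$
J\le\Psi(\lambda)\le\int\psi(z,\lambda(z))\le J+2\varepsilon .
$$
Finally, $\Psi$ is convex and invariant under $\lambda(z)\mapsto\lambda(\bar z)$. Averaging these two weights gives a cosine polynomial. ∎

### D.2. Proof of Corollary 5.2

The slack $\sigma$ does not depend on $F$. For fixed $x$, the cost $f$ is the squared norm of an affine function of $F$. Both facts survive transposition. Hence $\Psi_F(\lambda)$ is a supremum of jointly convex functions.

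Every $\lambda\ge0$ satisfies $\Psi_F(\lambda)\ge J(F)$. For polynomial $F$, Theorem 5.1 shows that the infimum over $\lambda$ equals $J(F)$.

The map from $w$ to $y$ is bounded in $H^\infty$, uniformly in $\Delta$. Thus $\sqrt{J(F)}$ is Lipschitz in the $H^2$ norm of $F$. Polynomials are dense in $H^2$, which completes the proof. ∎

## E. Proof of Theorem 6.1

### E.1. The Common Construction

Let $L:=\operatorname{diag}(1,\dots,m)$. For a stable rational $\Gamma$, set
$$
M_{11}=0,\qquad M_{12}=M_{21}=L,\qquad M_{22}=L^{-1}\Gamma L^{-1}.
$$
Put $b_{ij}:=|i^2-j^2|$. For a contractive matrix $E$, define
$$
R(E):=\tfrac12\sum_i i^4\big[(I-EE^*)_{ii}+(I-E^*E)_{ii}\big]\ \ge\ \tfrac12\operatorname{tr}(I-E^*E).
$$
Since $I-E^*E\succeq0$, each of its entries has modulus at most $2R(E)$.

The identity $2i^2j^2=i^4+j^4-b_{ij}^2$ shows that the cost of $\Delta$ is $C_0+\int Q(\Delta)$, where
$$
Q(E):=2\operatorname{Re}\operatorname{tr}(\Gamma^*E)-\tfrac12\sum_{i,j}b_{ij}^2|E_{ij}|^2-R(E). \tag{9}
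$$
The constant $C_0:=\|M_{22}\|_2^2+\sum_ii^4$ is computable in polynomial time from a Lyapunov equation.

### E.2. Proof of Part (a)

It suffices to treat $m=r=2$, since we can pad $M$ with zeros. We reduce from SUBSET-SUM (Cormen et al., 2009). The input consists of distinct positive integers $\alpha_1,\dots,\alpha_k$ and a positive integer target $\tau\le\bar\alpha:=\sum_i\alpha_i$. We may assume that $\bar\alpha$ exceeds any fixed constant. Below, $O(\cdot)$ hides absolute constants, and $o(\cdot)$ refers to $\bar\alpha\to\infty$.

**Step 1: encoding subsets.** Set
$$
\varepsilon:=\bar\alpha^{-4},\qquad z_i:=\frac{1-\varepsilon\alpha_i}{1+\varepsilon\alpha_i},\qquad y_0:=\frac{1-\varepsilon\tau}{1+\varepsilon\tau}.
$$
For $I\subseteq\{1,\dots,k\}$, let
$$
B_I(z):=\prod_{i\in I}\frac{z_i-z}{1-z_iz}=\prod_{i\in I}\frac{1-\varepsilon\alpha_iu}{1+\varepsilon\alpha_iu},\qquad u=\frac{1+z}{1-z}.
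$$
Let $B$ be the product over all indices, and put $y:=\exp(-2\varepsilon\sum_{i\in I}\alpha_i)$.

Since $\varepsilon^3\bar\alpha^3=o(\varepsilon^2)$, taking logarithms gives
$$
B_I(0)=y+o(\varepsilon^2),\qquad B_I(1/3)=y^2+o(\varepsilon^2),\qquad y_0=e^{-2\varepsilon\tau}+o(\varepsilon^2).
$$
The functional $\ell(\delta):=2y_0\delta(0)-\delta(1/3)$ therefore satisfies $\ell(B_I)=y_0^2-(y-y_0)^2+o(\varepsilon^2)$. Both $y$ and $y_0$ are $1-o(1)$. If $I$ misses the target, then $|y-y_0|\ge(2-o(1))\varepsilon$. Hence
$$
\begin{aligned}
\ell(B_I)&\ge y_0^2-\varepsilon^2&&\text{if }\textstyle\sum_{i\in I}\alpha_i=\tau,\\
|\ell(B_I)|&\le y_0^2-3\varepsilon^2&&\text{otherwise.}
\end{aligned} \tag{10}
$$

**Step 2: the plant.** Let $\eta:=\varepsilon^{4k+40}$ and
$$
\Gamma:=\begin{bmatrix}\frac{5\eta}{8}\Big(2y_0-\frac1{1-z/3}\Big)&\frac{27}{10}B\\[3pt]-\frac{27}{10}&0\end{bmatrix}.
$$
These data have polynomial bit length. Write $\delta_j:=\frac54\Delta_{jj}$. Completing squares in (9), the cost of $\Delta$ becomes
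$$
C_1+\eta\,\ell(\delta_1)-\int\mathcal D,\qquad
\mathcal D:=\tfrac92\big|\Delta_{12}-\tfrac35B\big|^2+\tfrac92\big|\Delta_{21}+\tfrac35\big|^2+R(\Delta),
$$
where $C_1:=C_0+81/25$.

**Step 3: solvable instances.** If $I$ sums to $\tau$, take
$$
\Delta=\frac15\begin{bmatrix}4B_I&3B\\-3&4B_{I^c}\end{bmatrix}.
$$
This matrix is unitary on $\mathbb T$ and has $\mathcal D=0$. By (10), $J\ge C_1+\eta(y_0^2-\varepsilon^2)$.

**Step 4: unsolvable instances.** Suppose that no subset sums to $\tau$, and that some $\Delta$ has cost at least $C_1+\eta(y_0^2-2\varepsilon^2)$. Since $\mathcal D\ge0$ and $|\ell(\delta_1)|\le4$,
$$
\ell(\delta_1)\ge y_0^2-2\varepsilon^2,\qquad\int\mathcal D\le4\eta. \tag{11}
$$

On $\mathbb T$, the entries of $I-\Delta^*\Delta$ are $O(\sqrt{\mathcal D})$. So are $\Delta_{12}-\frac35B$ and $\Delta_{21}+\frac35$. The diagonal entries give $|\delta_j|^2=1+O(\sqrt{\mathcal D})$. Multiplying the off-diagonal relation $\bar\Delta_{11}\Delta_{12}+\bar\Delta_{21}\Delta_{22}=O(\sqrt{\mathcal D})$ by $\Delta_{11}$ gives $\delta_1\delta_2=B+O(\sqrt{\mathcal D})$. Thus
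$$
\|\delta_j\|_2^2\le1+O(\sqrt\eta),\qquad\int|\delta_1\delta_2-B|=O(\sqrt\eta).
$$

The points $z_i$ are at distance at least $\varepsilon$ from each other and from $\mathbb T$. On the circle $|z-z_i|=\varepsilon^{10}$, we therefore have
$$
|B|\ge\tfrac12\varepsilon^{10}(\varepsilon/4)^{k-1}\ge\varepsilon^{2k+9}.
$$
On the same circle, Cauchy's formula gives $|\delta_1\delta_2-B|=O(\sqrt\eta/\varepsilon)=O(\varepsilon^{2k+19})$. By Rouché's theorem, $\delta_1\delta_2$ has exactly one zero $\tilde z_i$ inside this circle. That zero is real, by symmetry.

Let $I:=\{i:\delta_1(\tilde z_i)=0\}$. Define $\tilde B_I$ like $B_I$, with zeros $\tilde z_i$, and factor
$$
\delta_1=\tilde B_I\gamma_1,\qquad\delta_2=\tilde B_{I^c}\gamma_2,\qquad\|\gamma_j\|_2=\|\delta_j\|_2 .
$$
For $|z|\le1/3$, each perturbed product differs from the original by $O(k\varepsilon^{10})=O(\varepsilon^9)$. Since $B(0)=1-o(1)$, we get $\gamma_1(0)\gamma_2(0)=1+O(\varepsilon^9)$.

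Also $|\gamma_j(0)|\le\|\gamma_j\|_2\le1+O(\varepsilon^9)$. It follows that $\gamma_1(0)=\pm1+O(\varepsilon^9)$ and $\|\gamma_1-\gamma_1(0)\|_2^2=O(\varepsilon^9)$. Hence $\gamma_1=\pm1+o(\varepsilon^2)$ on $|z|\le1/3$, and
$$
\ell(\delta_1)=\pm\ell(B_I)+o(\varepsilon^2).
$$
This contradicts (10) and (11). So $J\le C_1+\eta(y_0^2-2\varepsilon^2)$.

Approximating $J$ within $\eta\varepsilon^2/3$ thus decides SUBSET-SUM. ∎

### E.3. Proof of Part (b)

We reduce from unweighted MAX-CUT (Garey & Johnson, 1979). Take a graph on $m$ vertices with edge set $\mathcal E$ and maximum cut size $K$. Let $\Gamma_{ij}:=t\,b_{ij}$ for $\{i,j\}\in\mathcal E$, and let all other entries be zero. Here $t>0$ is small, and $O(\cdot)$ hides polynomials in $m$.

**Upper bound.** We claim that every contraction $E$ with diagonal entries $\delta_i$ satisfies
$$
Q(E)\le2t^2\sum_{\{i,j\}\in\mathcal E}\big(1-\operatorname{Re}(\delta_i\delta_j)\big)+O(t^3). \tag{12}
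$$
The sum is nonnegative, so we may assume $Q(E)>0$.

With $\xi^2:=\sum_{i,j}b_{ij}^2|E_{ij}|^2$, equation (9) gives $Q(E)\le2tm\xi-\xi^2/2-R(E)$. Hence $\xi\le4tm$ and $R(E)\le2t^2m^2$. The off-diagonal entries of $E$ are therefore $O(t)$, and $I-E^*E=O(t^2)$.

The diagonal of this last relation gives $|\delta_i|^2=1-O(t^2)$. Its $(i,j)$ entry then gives $\bar E_{ji}=-\bar\delta_i\bar\delta_jE_{ij}+O(t^2)$. An edge $\{i,j\}$ thus contributes to (9) the amount
$$
2tb_{ij}\operatorname{Re}\big((1-\bar\delta_i\bar\delta_j)E_{ij}\big)-b_{ij}^2|E_{ij}|^2+O(t^3)\ \le\ t^2|1-\delta_i\delta_j|^2+O(t^3).
$$
All other terms of (9) are nonpositive. Since $|1-v|^2\le2(1-\operatorname{Re}v)$ for $|v|\le1$, inequality (12) follows.

Apply (12) to $E=\Delta(z)$ and integrate. By analyticity, $\int\Delta_{ii}\Delta_{jj}=\Delta_{ii}(0)\Delta_{jj}(0)$, and each $\Delta_{ii}(0)$ lies in $[-1,1]$. A multilinear function on a cube is maximized at a vertex. Hence $J\le C_0+4t^2K+O(t^3)$.

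**Lower bound.** Let $\delta\in\{\pm1\}^m$ describe a maximum cut. Define a skew-symmetric matrix $\Omega$ by $\Omega_{ij}:=(\delta_i-\delta_j)/b_{ij}$ on edges and zero elsewhere. The constant matrix $\Delta:=\operatorname{diag}(\delta)e^{t\Omega}$ is orthogonal, so $R(\Delta)=0$. Its off-diagonal entries are $2t/b_{ij}+O(t^2)$ on cut edges and $O(t^2)$ elsewhere. By (9), $Q(\Delta)=4t^2K+O(t^3)$.

Therefore $J=C_0+4t^2K+O(t^3)$. Choose $t$ inverse polynomial in $m$, small enough that the error term is at most $t^2/2$. Approximating $J$ within $t^2$ then determines $K$. ∎
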